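\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\vps}{\varepsilon}
\newcommand{\Qg}{Q_{\mathrm{gain}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Weakly inhomogeneous data and specular reflection]{The Boltzmann equation with weakly inhomogeneous data and specular reflection: a proof by entropy and compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

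\begin{abstract}
We study the hard sphere Boltzmann equation in a strictly convex domain with specular reflection. Guo and Liu showed that data close to a radially symmetric homogeneous datum give a unique global solution, which tends to the Maxwellian. We give a short proof that relies only on textbook facts. The linear decay theory is replaced by a single inequality, obtained from the $H$-theorem and weak compactness. The boundary need not be analytic, and every polynomial weight of order $l>6$ is allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem}
A rarefied gas of hard spheres, in a vessel $\Om\subset\R^3$ whose wall reflects like a mirror, has a density $F(t,x,v)\ge0$ governed by
\begin{equation}\label{be}
\begin{cases}
\pa_tF+v\cdot\na_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),\\
F(t,x,v)=F(t,x,R_xv)\quad\text{for }t\ge0,\ x\in\pa\Om.
\end{cases}
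\end{equation}
Here $n(x)$ is the outer unit normal and $R_xv=v-2(v\cdot n(x))n(x)$. The collision operator is $Q(f,g)=\Qg(f,g)-gRf$, where
\[
\Qg(f,g)=\int_{\R^3\times\Sp^2}|(u-v)\cdot\omega|f(u')g(v')\,du\,d\omega,\qquad
Rf=2\pi\int_{\R^3}|u-v|f(u)\,du,
\]
with $v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u-[(u-v)\cdot\omega]\omega$.

A solution $G(t,|v|)$ of the homogeneous equation $\pa_tG=Q(G,G)$ also solves \eqref{be}, and by Carleman's work \cite{Car} it relaxes to a Maxwellian. The question is whether this behavior survives a small perturbation depending on $x$. Without boundaries, it was answered by Arkeryd, Esposito and Pulvirenti \cite{AEP}. For \eqref{be} it was answered by Guo and Liu \cite{GL}, whose theorem we prove here by a simpler method.

\subsection{Domain and characteristics}
Let $\Om=\{\xi<0\}$ be bounded, where $\xi$ is smooth, $\na\xi\ne0$ on $\pa\Om$, and
\begin{equation}\label{scon}
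\na^2\xi\ge c_\xi\,\mathrm{Id}\quad\text{for some }c_\xi>0.
\end{equation}
A pair $(x_0,\varpi)$ is an \emph{axis} of $\Om$ if $\{(x-x_0)\times\varpi\}\cdot n(x)=0$ on $\pa\Om$. Let $\I$ be the linear span of $1$, $|v|^2$ and the functions $\{(x-x_0)\times\varpi\}\cdot v$ for all axes.

The grazing set is $\gamma_0=\{(x,v):x\in\pa\Om,\ v\cdot n(x)=0\}$. Our phase space is $\D=(\bar\Om\times\R^3)\setminus\gamma_0$, with $(x,v)$ and $(x,R_xv)$ identified for $x\in\pa\Om$. Thus functions on $\D$ satisfy the boundary condition by definition.

A billiard trajectory starting in $\D$ has finitely many reflections in finite time, all transversal. We recall the reason from \cite{Guo}. For $v\neq0$ the quantity $\alpha=(v\cdot\na\xi)^2-2\xi\,\na^2\xi[v,v]$ is positive on $\D$ and is unchanged by a reflection. During a flight, $|\dot\alpha|=2|\xi\,\na^3\xi[v,v,v]|\le C|v|\alpha$. Hence on a bounded time interval the values of $|v\cdot\na\xi|$ at the reflections are bounded below, and so are the durations of the flights.

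By the implicit function theorem, the resulting flow $\Phi_t$ is continuous on $\R\times\D$, and smooth wherever the initial and final positions lie in $\Om$. It preserves $|v|$ and Lebesgue measure \cite[Chapter 6]{CFS}, and the elements of $\I$ are constant along it. We write $\Lambda=\pa_t+v\cdot\na_x$ for the derivative along the flow.

\subsection{Main result}
Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\jb v=\sqrt{1+|v|^2}$, $w_m=\jb v^m$ and $\|f\|_m=\sup_{x,v}w_m|f|$. Given $l>6$, a \emph{solution} is a Borel function $F$, with $\|F(t)\|_l$ locally bounded in $t$, such that
\[
F(t,\Phi_tz)=F_0(z)+\int_0^tQ(F,F)(s,\Phi_sz)\,ds,\qquad z\in\D.
\]

\begin{theorem}\label{mth}
Assume \eqref{scon} and let $l>6$. Let $G_0=G_0(|v|)\ge0$ satisfy $\|G_0\|_l<\infty$ and $\int G_0\,(1,|v|^2)\,dv=(1,3)$. Then there is $\vps_0>0$ with the following property. If $F_0\ge0$, $\|F_0-G_0\|_l\le\vps_0$ and
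\begin{equation}\label{con}
\int_{\Om\times\R^3}(F_0-\mu)\,\phi\,dx\,dv=0\qquad\text{for all }\phi\in\I,
\end{equation}
then \eqref{be} has exactly one solution $F$ on $[0,\infty)$. It is nonnegative, and
\[
\sup_{t\ge0}\|F(t)\|_l<\infty,\qquad \lim_{t\to\infty}\|F(t)-\mu\|_l=0.
\]
If $F_0$ is continuous on $\D$, then $F$ is continuous on $[0,\infty)\times\D$.
\end{theorem}

This contains \cite[Theorem 1.1]{GL}, which is stated for analytic $\xi$ and for some exponent $l_0>6$. The conditions on mass, energy and angular momentum imposed there imply \eqref{con}. Continuity on $\D$ means continuity off $\gamma_0$ together with the boundary condition, which \eqref{be} requires at $t=0$ as well. Like that theorem, ours asserts no rate of convergence. We do not recover the exponential rate near $\mu$ that is an intermediate result of \cite{GL}.

We next review the earlier approaches. Stability of $\mu$ under specular reflection was announced by Shizuta and Asano \cite{SA}. Guo \cite{Guo} proved it for analytic convex domains by combining an $L^2$ decay theory with an $L^\infty$ analysis of trajectories with many reflections. Kim and Lee \cite{KL} removed the analyticity by iterating Duhamel's formula three times, and Duan, Ko and Lee \cite{DKL} went on to large data with small entropy. These works concern Gaussian tails. Polynomial tails were reached in \cite{Br,GL} by splitting the equation into a coupled system and applying Guo's linear decay theorem to one component. For large data on the torus, see the recent conditional theory in \cite{HJKLP}.

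We use none of these results. As in \cite{AEP,GL}, the solution follows $G$ until it is close to $\mu$. From then on it is controlled by the inequality
\begin{equation}\label{idea}
\|F(t)-\mu\|_k\le\kappa\sup_{[t-T,t]}\|F-\mu\|_k+T\,\big(\text{entropy lost during }[t-T,t]\big)^{1/2},
\end{equation}
where $\kappa<1$ and $6<k<l$. Little entropy is left to lose, so \eqref{idea} gives global existence. The loss tends to zero, so it also gives convergence. The proof of \eqref{idea} is one weak compactness argument, with no semigroup, spectral gap, averaging lemma or splitting. Its geometric input is that the Jacobian of $v\mapsto X$, the position reached from a fixed point with velocity $v$, vanishes at most three times on each flight.

Several ingredients are borrowed. The double Duhamel expansion goes back to Vidav \cite{Vi} and is central in \cite{Guo}. Arguing by contradiction with a normalized sequence, and identifying its limit as in Lemma \ref{rigid}, follows \cite{Guo}; see also \cite{Des}. Entropy was used to control $L^\infty$ norms in \cite{GuoB}, and later in \cite{KL,DKL}. Kim and Lee already exploited the polynomial dependence of the Jacobian on time, and obtained rank two. We obtain rank three from the classical fact of Hamiltonian optics that the rays issuing from a point form a Lagrangian family. The representation of the gain term and the threshold $l>6$ are Carleman's. A lower bound on the data like the one in Proposition \ref{loc} appears in \cite{HJKLP}.

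Section \ref{pre} contains the collision estimate and the $H$-theorem. Section \ref{secloc} gives the local theory, Section \ref{seckey} proves \eqref{idea}, and Section \ref{secproof} completes the proof. The appendix proves the form of Carleman's theorem that we need.

\emph{Notation.} We fix once and for all
\[
6<k<l,\qquad \frac4{k-2}<\theta<\kappa<1.
\]
We set $\nu=R\mu$, so that $\nu_0\jb v\le\nu\le C\jb v$ with $\nu_0>0$. The symbol $\rightharpoonup$ denotes weak-$*$ convergence in $L^\infty$. Suprema are taken over all points, and data in $L^\infty$ are covered by choosing a representative. Since $\Phi_t$ preserves measure, Section \ref{secloc} applies verbatim with essential suprema. So uniqueness and continuity also hold for solutions defined almost everywhere.

\section{Preliminaries}\label{pre}
We start with the homogeneous equation. The next result is due to Carleman \cite{Car} for continuous data. The appendix proves it for measurable data, and it is not used before Section \ref{secproof}.

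\begin{proposition}\label{Gex}
The datum $G_0$ of Theorem \ref{mth} has a global solution $G(t,|v|)\ge0$. Moreover $\sup_t\|G(t)\|_l<\infty$ and $\|G(t)-\mu\|_k\to0$ as $t\to\infty$.
\end{proposition}

Our pointwise bounds all come from Duhamel's formula. Suppose that $(\Lambda+\sigma)f=S$ on $[s,t]$, with $\sigma\ge\sigma_0\ge0$ and $\sigma_0$ constant. Since $\int_s^te^{-\int_\tau^t\sigma}\sigma\,d\tau\le1$ along each trajectory,
\begin{equation}\label{duh}
w_m|S|\le M\sigma\quad\Longrightarrow\quad\|f(t)\|_m\le e^{-\sigma_0(t-s)}\|f(s)\|_m+M.
\end{equation}
The values of $\sigma$ and $S$ over $\pa\Om$ play no role here.

Let $E(v,v')$ be the plane through $v$ orthogonal to $v'-v$. Writing $u-v=r\omega+y$ with $y\perp\omega$ gives Carleman's representation
\begin{equation}\label{carl}
\int|(u-v)\cdot\omega|\,\Psi(u',v')\,du\,d\omega=2\int_{\R^3}\frac{dv'}{|v-v'|}\int_{E(v,v')}\Psi(u',v')\,dA(u').
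\end{equation}
The measure on the right is $2\,\delta\big((u'-v)\cdot(v'-v)\big)\,du'dv'$, which is symmetric in $u'$ and $v'$. Therefore $\Qg$ is symmetric, and $\Qg(f,f)=\Gamma(f,f)$, where
\[
\Gamma(f,g)=2\int_{|v'|\le|u'|}|(u-v)\cdot\omega|\,f(u')g(v')\,du\,d\omega
\]
assigns $f$ to the faster particle.

\begin{lemma}\label{coll}
Let $m\ge5$ and $I(g)=\sup_{x,v}\int|g(u)|\big(\jb u+\jb u^2|u-v|^{-1}\big)du$. Then
\begin{equation}\label{sharp}
w_m|\Gamma(f,g)|\le\|f\|_m\Big(\frac4{m-2}\,R|g|+C_mI(g)\Big).
\end{equation}
Moreover $I(g)\le C\|g\|_5$, and
\begin{equation}\label{tame}
w_m\big(|\Gamma(f,g)|+|fRg|\big)\le C_m\jb v\,\|f\|_m\|g\|_5.
\end{equation}
\end{lemma}

\begin{proof}
We have $|u'|^2+|v'|^2\ge|v|^2$. So if $|v'|\le|u'|$, then
\[
\jb{u'}^2\ge\rho^2:=\max\big\{\jb v^2-|v'|^2,\ \tfrac12\jb v^2\big\}.
\]
For any plane $E$, polar coordinates give
\[
\int_{E\cap\{\jb{u'}\ge\rho\}}\jb{u'}^{-m}dA\le\frac{2\pi}{m-2}\,\rho^{2-m}\le\frac{2\pi}{m-2}\,\jb v^{-m}\big(\jb v^2+C_m|v'|^2\big).
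\]
By \eqref{carl},
\[
w_m|\Gamma(f,g)|\le\frac{8\pi}{m-2}\|f\|_m\int\frac{|g(v')|}{|v-v'|}\big(\jb v^2+C_m|v'|^2\big)\,dv'.
\]
Inserting $\jb v^2\le(|v-v'|+\jb{v'})^2$ yields \eqref{sharp}. The bounds $I(g)\le C\|g\|_5$ and $R|g|\le C\jb v\|g\|_5$ are immediate, and they give \eqref{tame}.
\end{proof}

For $F\ge0$ define
\begin{gather*}
H(F)=\int\Big(F\log\frac F\mu-F+\mu\Big)dx\,dv\ge0,\qquad \C F=F(u')F(v')-F(u)F(v),\\
D(F)=\int|(u-v)\cdot\omega|\,|\C F|\,dx\,du\,dv\,d\omega.
\end{gather*}
Note that $\|Q(F,F)\|_{L^1}\le D(F)$. The integrand of $H$ is at most $\mu-F$ where $F\le\mu$, and at most $(F-\mu)\log(F/\mu)$ elsewhere. Hence
\begin{equation}\label{Hsmall}
H(F)\le C_H\|F-\mu\|_k\qquad\text{if }\|F-\mu\|_k\le1.
\end{equation}

\begin{lemma}[$H$-theorem]\label{Hthm}
Let $F\ge0$ be a solution on $[s,t]$ with $\|F\|_5\le M$. Then $\int F\phi\,dx\,dv$ is constant in time for $\phi\in\I$, and
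\[
\int_s^tD(F(\tau))^2\,d\tau\le CM^2\,\big[H(F(s))-H(F(t))\big].
\]
\end{lemma}

\begin{proof}
By \eqref{tame}, $\jb v^2Q(F,F)$ is integrable, because $l>6$. Each $\phi\in\I$ is a collision invariant and is constant along the measure preserving flow. This gives the conservation laws. In particular $H(F)$ and $\int F\log F$ differ by a constant.

For small $\eta>0$, the function $F_\eta=F+\eta\mu$ satisfies
\[
\Lambda F_\eta=Q(F_\eta,F_\eta)+O(\eta\jb v^{1-l}),\qquad |\log F_\eta|\le C(|\log\eta|+\jb v^2).
\]
Differentiate $F_\eta\log F_\eta$ along the flow, integrate, and symmetrize the collision integral as usual. Then use $\frac14(a-b)\log\frac ab\ge(\sqrt a-\sqrt b)^2$ and let $\eta\to0$. Fatou's lemma gives
\[
\int_s^t\!\!\int|(u-v)\cdot\omega|\Big(\sqrt{F(u')F(v')}-\sqrt{F(u)F(v)}\Big)^2\le H(F(s))-H(F(t)).
\]
The claim follows by the Cauchy--Schwarz inequality, since $\int FRF\,dx\,dv\le CM^2$.
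\end{proof}

We shall use two classical facts \cite[Sections 3.1--3.2]{CIP}. A locally bounded measurable $\phi(v)$ with $\phi(u')+\phi(v')=\phi(u)+\phi(v)$ a.e.\ equals $a+b\cdot v+c|v|^2$ a.e. A nonzero $f(v)\ge0$ with finite mass and energy and with $\C f=0$ a.e.\ is a Maxwellian.

\section{Local existence and dependence on the data}\label{secloc}
No smallness is needed in this section. One contraction estimate gives existence, positivity, continuity, uniqueness and stability.

\begin{proposition}\label{loc}
Let $\|F_0\|_l<\infty$ and $F_0(x,v)\ge p(|v|)$, where $p\ge0$ is not a.e.\ zero.
\begin{enumerate}
\item[(a)] There is a solution $F\ge0$ on a maximal interval $[0,t_*)$, and
\begin{equation}\label{growth}
\|F(t)\|_l\le C\|F_0\|_l\exp\Big(Ct\sup_{[0,t]}\|F\|_5\Big).
\end{equation}
If $t_*<\infty$, then $\|F(t)\|_5$ is unbounded.
\item[(b)] Let $T<t_*$, let $\tilde F$ be any solution on $[0,T]$, and suppose $\|F\|_l,\|\tilde F\|_l\le M$ there. Then
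\[
\sup_{[0,T]}\|F-\tilde F\|_k\le C(p,M,T)\,\|F_0-\tilde F(0)\|_k.
\]
\item[(c)] If $F_0$ is continuous, or is a function of $|v|$ alone, then so is $F$ (in the second case, at each time).
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\le f\le M/w_l$ on $[0,T]$, let $P=\mathcal Sf$ be the solution of
\[
(\Lambda+Rf)P=\Gamma(f,f),\qquad P(0)=F_0.
\]
Since $Rf\le C_0M\jb v$, we have $P\ge p_T:=e^{-C_0MT\jb v}p$. Put
\[
\mathcal K=\{f:\ p_T\le f\le M/w_l\text{ on }[0,T]\times\D\}.
\]

\emph{Invariance.} By \eqref{sharp}, $w_l\Gamma(f,f)\le\theta M(Rf+\la)$ with $\la=CM$. Applying \eqref{duh} to $e^{-\la t}P$, with $\sigma=Rf+\la$, gives
\[
\|P(t)\|_l\le e^{\la t}(\|F_0\|_l+\theta M).
\]
So $\mathcal S$ maps $\mathcal K$ into itself if $M=2\|F_0\|_l/(1-\theta)$ and $T$ is small in terms of $M$.

\emph{Contraction.} In this step $M$ and $T$ are arbitrary. Let $f\in\mathcal K$, so that $Rf\ge Rp_T\ge c\jb v$ with $c>0$. Let $(\Lambda+R\tilde f)\tilde P=\Gamma(\tilde f,\tilde f)$, where $\|\tilde f\|_l,\|\tilde P\|_l\le M$. With $d=f-\tilde f$,
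\[
(\Lambda+Rf)(P-\tilde P)=\Gamma(d,f)+\Gamma(\tilde f,d)-\tilde PRd.
\]
Estimate the first term by \eqref{sharp} with $m=k$, and the other two by \eqref{tame} with $m=l$. The right side, multiplied by $w_k$, is then at most
\[
\|d\|_k\Big(\frac4{k-2}Rf+CM+CM\jb v^{1-(l-k)}\Big)\le\theta\,\|d\|_k\,(Rf+\la')
\]
for some $\la'=\la'(c,M)$, because $l>k$. In the norm $\|d\|_*=\sup_{[0,T]}e^{-\la't}\|d(t)\|_k$, \eqref{duh} gives
\begin{equation}\label{contr}
\|P-\tilde P\|_*\le\|F_0-\tilde P(0)\|_k+\theta\|f-\tilde f\|_*.
\end{equation}

The set $\mathcal K$ is complete for this norm. So for the above choice of $M$ and $T$, the map $\mathcal S$ has a fixed point $F$, which is a solution. The construction can be restarted from $F(T)\ge p_T$, with a time step depending only on $\|F(T)\|_l$. Next, \eqref{sharp} gives $w_l\Gamma(F,F)\le\theta\|F\|_l(RF+\la)$ on $[0,t]$, with $\la=C\sup_{[0,t]}\|F\|_5$. By \eqref{duh},
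\[
(1-\theta)\sup_{s\le t}e^{-\la s}\|F(s)\|_l\le\|F_0\|_l.
\]
This proves (a). For (b), note that $F=\mathcal SF\ge p_T$, and apply \eqref{contr} with $f=P=F$ and $\tilde f=\tilde P=\tilde F$.

For (c), each of the two properties defines a closed subset of $\mathcal K$ that contains $F_0\circ\Phi_{-t}$. It suffices to see that $\mathcal S$ preserves it. For functions of $(t,|v|)$ this is clear. If $f$ is continuous, then $Rf$ and $\Qg(f,f)$ are continuous over $\Om$ by dominated convergence, since $\jb{u'}\jb{v'}\ge\jb u$. The flow is continuous, and each trajectory lies in $\Om$ except at isolated times. Dominated convergence in Duhamel's formula now shows that $\mathcal Sf$ is continuous.
\end{proof}

We also record that $t\mapsto\|d(t)\|_k$ is continuous whenever $d$ is the difference of two solutions. Indeed, $\|d\|_l$ and $\|\Lambda d\|_{l-1}$ are locally bounded, so
\[
w_k|d(t,\Phi_{t-s}z)-d(s,z)|\le C\min\{1,|t-s|\jb v\}\,\jb v^{k-l},
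\]
and the right side tends to zero uniformly as $t\to s$.

\section{An entropy inequality near the global Maxwellian}\label{seckey}
If $F=\mu+h$ is a solution, then
\begin{equation}\label{heq}
(\Lambda+\nu)h=Kh+Q(h,h),\qquad Kh=\Gamma(h,\mu)+\Gamma(\mu,h)-\mu Rh.
\end{equation}
Let $m\in\{k,l\}$. Apply \eqref{sharp} to $\Gamma(h,\mu)$, and \eqref{tame} with exponent $m+1$ to the other two terms of $K$. This gives $w_m|Kh|\le(\frac4{m-2}\nu+C)\|h\|_m$. Hence there is $N$ such that
\begin{gather}
w_m|Kh|\le C\nu\|h\|_m,\qquad w_m|Q(h,h)|\le C\nu\|h\|_5\|h\|_m,\label{KQ}\\
w_m|Kh|\le\theta\nu\|h\|_m\quad\text{for }|v|\ge N.\label{tail}
\end{gather}
Since $Kh=2\Qg(\mu,h)-\mu Rh$, formula \eqref{carl} shows that $Kh=\int\kk(v,u)h(u)\,du$ with
\[
\kk(v,u)=\frac4{|u-v|}\int_{E(v,u)}\mu\,dA-2\pi\mu(v)|u-v|.
\]
This kernel is continuous for $u\ne v$ and is $O(|u-v|^{-1}+|u-v|)$. So $v\mapsto\kk(v,\cdot)/w_k$ is continuous with values in $L^1(\R^3)$. By \eqref{KQ}, its $L^1$ norm is at most $C\nu(v)/w_k(v)$.

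The aim of this section is the following result.

\begin{proposition}\label{key}
There is $T\ge1$ with the following property. Let $F=\mu+h\ge0$ be a solution on $[t-T,t]$ with $\int h\phi\,dx\,dv=0$ for all $\phi\in\I$. If $\de:=\sup_{[t-T,t]}\|h\|_k\le1/T$, then
\[
\|h(t)\|_k\le\kappa\de+T\big[H(F(t-T))-H(F(t))\big]^{1/2}.
\]
\end{proposition}

We need two lemmas. The first says that composition with the billiard flow preserves weak convergence, even though the starting position is not integrated.

\begin{lemma}\label{geo}
Let $x_j\in\Om$ tend to $x\in\bar\Om$. Write $(X_j,V_j)(s,v)=\Phi_s(x_j,v)$ and $(X,V)(s,v)=\Phi_s(x,v)$. Then $V_j\to V$ a.e. Moreover, if $f_j\rightharpoonup0$ are uniformly bounded Borel functions on $\R\times\bar\Om\times\R^3$, then
\[
\int\psi(s,v,u)\,f_j(s,X_j(s,v),u)\,ds\,dv\,du\to0\qquad\text{for every }\psi\in L^1(\R^7).
\]
\end{lemma}

\begin{proof}
By time reversal it suffices to consider $s>0$. The pairs $(s,v)$ with $(x,v)\in\D$ and $X(s,v)\in\Om$ form an open set of full measure. We work near one such pair. For small $\epsilon>0$,
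\begin{equation}\label{first}
\Phi_\epsilon(x,v)=(x+\epsilon\tilde v,\tilde v),
\end{equation}
where $\tilde v=R_xv$ if $x\in\pa\Om$ and $v\cdot n(x)>0$, and $\tilde v=v$ otherwise. In the first case, all nearby trajectories have one transversal reflection before time $\epsilon$, and otherwise they have none. In both cases $\Phi_\epsilon(y,v)$, for $y\in\bar\Om$ near $x$, is the restriction of a smooth function of $(y,v)$. Also $\Phi_{s-\epsilon}$ is a local diffeomorphism near the point \eqref{first}. It follows that $(X_j,V_j)\to(X,V)$ locally in $C^1$, and that $v\mapsto(X,V)$ is an immersion. In terms of $A=D_vX$ and $B=D_vV$, the latter says that $A^{\mathsf T}A+B^{\mathsf T}B$ is positive definite.

We claim that
\begin{equation}\label{gauss}
V\cdot\pa_{v_i}X=s\,v_i,\qquad i=1,2,3.
\end{equation}
On the first flight this follows from \eqref{first}. On any flight, the left side has $s$-derivative $V\cdot\pa_{v_i}V=\frac12\pa_{v_i}|v|^2=v_i$. Consider a reflection at time $\tau(v)$ and point $q(v)\in\pa\Om$. On its two sides $X=q+(s-\tau)V^\pm$, so the one-sided limits of the left side of \eqref{gauss} are
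\[
V^\pm\cdot\pa_{v_i}q-|v|^2\pa_{v_i}\tau.
\]
They agree, because $\pa_{v_i}q$ is tangent to $\pa\Om$ and $V^+-V^-$ is normal. This proves \eqref{gauss}.

Differentiating \eqref{gauss} in $v$ shows that $A^{\mathsf T}B$ is symmetric. Therefore
\[
(A+\mathrm iB)^*(A+\mathrm iB)=A^{\mathsf T}A+B^{\mathsf T}B>0,
\]
and the polynomial $r\mapsto\det(A+rB)$ does not vanish at $r=\mathrm i$. But $A(s+r,v)=A(s,v)+rB(s,v)$ during a flight. So $\det A$ has at most three zeros on each flight. Consequently $Z(s,v)=(s,X(s,v))$ is a local diffeomorphism on an open set $U$ of full measure.

By density and a partition of unity, we may assume that $\psi$ is continuous with compact support in $O\times\R^3$, where $O\subset U$ is a small ball. For large $j$, the maps $Z_j(s,v)=(s,X_j(s,v))$ are diffeomorphisms on $O$, and they converge to $Z$ in $C^1$. After changing variables, the integral in question is $\int\psi_jf_j$, where $\psi_j=(\psi/|\det DZ_j|)\circ Z_j^{-1}$, extended by zero, converges in $L^1$. Since $f_j\rightharpoonup0$, it tends to zero.
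\end{proof}

The second lemma identifies the weak limit that will arise.

\begin{lemma}\label{rigid}
Let $g=\mu\phi$ satisfy $|g|\le1/w_k$ on $(-\infty,0)\times\D$. Assume that
\begin{enumerate}
\item[(i)] for each $s>0$, $g(t-s,\Phi_{-s}z)=g(t,z)$ for a.e.\ $(t,z)$;
\item[(ii)] $\phi(u')+\phi(v')=\phi(u)+\phi(v)$ for a.e.\ $(t,x,u,v,\omega)$;
\item[(iii)] $\int g\zeta\,dx\,dv=0$ for all $\zeta\in\I$ and a.e.\ $t$.
\end{enumerate}
Then $g=0$ a.e.
\end{lemma}

\begin{proof}
By (ii), $\phi=a+b\cdot v+c|v|^2$. The coefficients are combinations of moments of $g$, hence bounded functions of $(t,x)$. By (i), $(\pa_t+v\cdot\na_x)\phi=0$ in the sense of distributions, that is,
\[
\pa_ta=0,\qquad\pa_tb+\na a=0,\qquad\na b+(\na b)^{\mathsf T}=-2\pa_tc\,\mathrm{Id},\qquad\na c=0.
\]
Thus $\pa_t^2b=0$, and boundedness on a half line forces $\pa_tb=0$. Then $\pa_t^2c=0$, and likewise $\pa_tc=0$. So $a$ and $c$ are constants and $\na b$ is antisymmetric. Hence $b=b_0+(x-x_0)\times\varpi$ with constant $b_0$ and $\varpi$, where we take $x_0$ to be the centroid of $\Om$.

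Now $\phi$ is continuous, and (i) across a reflection gives $b\cdot n=0$ on $\pa\Om$. Since $\operatorname{div}b=0$,
\[
|\Om|\,b_0=\int_\Om b\,dx=\int_{\pa\Om}x\,(b\cdot n)\,dS=0.
\]
Therefore $\phi\in\I$, and (iii) gives $\int\mu\phi^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose the statement fails for every integer $T=j$. After a time shift, we have solutions $F_j=\mu+h_j$ on $[-j,0]$ with $0<\de_j\le1/j$. The functions $g_j=h_j/\de_j$ satisfy
\begin{equation}\label{norm}
\|g_j(t)\|_k\le1,\qquad\|g_j(0)\|_k>\kappa,\qquad H(F_j(-j))-H(F_j(0))\le(\de_j/j)^2.
\end{equation}
Extend $g_j$ by zero outside $[-j,0]$. Along a subsequence, $w_kg_j\rightharpoonup w_kg$.

\emph{Step 1: $g=0$.} By Lemma \ref{Hthm} and \eqref{norm}, $D(F_j)/\de_j\to0$ in $L^1$ on bounded time intervals. In particular $\Lambda g_j=Q(F_j,F_j)/\de_j\to0$ in $L^1$ on such intervals. Since the flow preserves measure, $g$ satisfies (i) of Lemma \ref{rigid}. Next, with $\phi_j=g_j/\mu$,
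\[
\de_j^{-1}\C F_j=\mu(u)\mu(v)\big[\phi_j(u')+\phi_j(v')-\phi_j(u)-\phi_j(v)\big]+\de_j\,\C g_j.
\]
For each $\omega$ the map $(u,v)\mapsto(u',v')$ preserves measure, so we may pass to the weak limit and obtain (ii). Condition (iii) is inherited from $g_j$. Hence $g=0$.

\emph{Step 2: $Kg_j\to0$ uniformly on $[-\tau,0]\times\Om\times\{|v|\le N\}$, for each $\tau>0$.} By \eqref{heq},
\begin{equation}\label{geq}
(\Lambda+\nu)g_j=Kg_j+\de_jQ(g_j,g_j).
\end{equation}
Duhamel's formula from time $-j$ and \eqref{KQ} give, uniformly for $t\in[-\tau,0]$ and $(y,u)\in\D$,
\begin{equation}\label{gduh}
g_j(t,y,u)=\int_{-\infty}^0e^{\nu(u)s}(Kg_j)(t+s,\Phi_s(y,u))\,ds+\frac{o(1)}{w_k(u)}.
\end{equation}
By compactness, it suffices to show that $Kg_j(t_j,x_j,v_j)\to0$ along any subsequence of points of the given set that converges to some $(t,x,v)$. The continuity of $\kk$ lets us replace $v_j$ by $v$. Inserting \eqref{gduh}, we find
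\[
Kg_j(t_j,x_j,v_j)=\int_{s<0}\kk(v,u)\,e^{\nu(u)s}\,\kk(V_j,u_1)\,g_j(t_j+s,X_j,u_1)\,du_1\,ds\,du+o(1),
\]
where $(X_j,V_j)=\Phi_s(x_j,u)$.

By Lemma \ref{geo}, $V_j\to V$ for a.e.\ $(s,u)$. Also $|V_j|=|u|$, so the $L^1$ norm of $\kk(V_j,\cdot)/w_k$ is at most $C\nu(u)/w_k(u)$. By dominated convergence we may replace $V_j$ by $V$. The integral then has the form treated in Lemma \ref{geo}, with
\[
\psi=\mathbf 1_{s<0}\,\kk(v,u)\,e^{\nu(u)s}\,\frac{\kk(V,u_1)}{w_k(u_1)}\in L^1,\qquad f_j(s,y,u_1)=w_k(u_1)\,g_j(t_j+s,y,u_1).
\]
By Step 1 and the convergence of $t_j$, we have $f_j\rightharpoonup0$. So the integral tends to zero.

\emph{Step 3.} Choose $\tau$ with $e^{-\nu_0\tau}+\theta<\kappa$. For large $j$ we have $w_k|Kg_j|\le\theta\nu$ on $[-\tau,0]\times\Om\times\R^3$. This follows from \eqref{tail} when $|v|\ge N$, and from Step 2 when $|v|\le N$. Now \eqref{duh}, \eqref{KQ} and \eqref{geq} give
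\[
\|g_j(0)\|_k\le e^{-\nu_0\tau}+\theta+C\de_j<\kappa
\]
for large $j$. This contradicts \eqref{norm}.
\end{proof}

\section{The proof of Theorem \ref{mth}}\label{secproof}
For small $\vps_0\le1$, the function $p=(G_0-\vps_0)_+$ is not a.e.\ zero, and $F_0\ge p$. Proposition \ref{loc} gives a unique maximal solution $F=\mu+h\ge0$ on $[0,t_*)$, which is continuous if $F_0$ is. By \eqref{con} and Lemma \ref{Hthm}, $\int h\phi=0$ for all $\phi\in\I$ at all times.

Let $T$ be as in Proposition \ref{key}. Put $\de_0=1/T$, and choose $\de_1\in(0,\de_0)$ with
\begin{equation}\label{choice}
\kappa\de_0+T(C_H\de_1)^{1/2}<\de_0.
\end{equation}
By Proposition \ref{Gex}, there is $t_0$ such that $\|G(t)-\mu\|_k\le\de_1/2$ for $t\ge t_0$. Let $t_1=t_0+T$.

\emph{Step 1: $F$ follows $G$ up to time $t_1$.} As long as $t\le t_1$ and $\|F-G\|_k\le1$ on $[0,t]$, the bound \eqref{growth} controls $\|F\|_l$ by a constant depending only on $G$ and $t_1$. Apply Proposition \ref{loc}(b), with $G$ as the reference solution and $p=G_0$. For small $\vps_0$ it gives
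\[
\|F(t)-G(t)\|_k\le C(G,t_1)\,\vps_0\le\de_1/2<1.
\]
By continuity in time and Proposition \ref{loc}(a), $t_*>t_1$ and this bound holds on $[0,t_1]$. Thus $\|h\|_k\le\de_1$ on $[t_0,t_1]$. By \eqref{Hsmall} and Lemma \ref{Hthm}, $0\le H(F(t))\le C_H\de_1$ for $t_0\le t<t_*$.

\emph{Step 2: global existence and convergence.} Suppose there is a first time $t>t_1$ with $\|h(t)\|_k=\de_0$. Then Proposition \ref{key} and \eqref{choice} give $\de_0<\de_0$, which is absurd. So $\|h\|_k<\de_0$ on $[t_0,t_*)$, and $t_*=\infty$. Since $H(F(t))$ decreases to a limit, Proposition \ref{key} also gives
\[
\limsup_{t\to\infty}\|h(t)\|_k\le\kappa\limsup_{t\to\infty}\|h(t)\|_k.
\]
Hence $\|h(t)\|_k\to0$.

\emph{Step 3: the full weight.} By \eqref{KQ} and \eqref{tail}, $w_l|Kh|\le\theta\nu\|h\|_l+C\|h\|_k$. At large times we also have $w_l|Q(h,h)|\le(\kappa-\theta)\nu\|h\|_l$. So \eqref{duh} and \eqref{heq} give, for all large $s$ and all $t\ge s$,
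\[
\|h(t)\|_l\le e^{-\nu_0(t-s)}\|h(s)\|_l+\kappa\sup_{[s,t]}\|h\|_l+C\sup_{[s,t]}\|h\|_k.
\]
Fixing $s$ shows that $\|h\|_l$ is bounded on $[0,\infty)$. Taking $s=t/2$ then gives $\limsup\|h\|_l\le\kappa\limsup\|h\|_l$, so $\|h(t)\|_l\to0$. The theorem is proved.\qed

\appendix
\section{The proof of Proposition \ref{Gex}}
Proposition \ref{loc} gives a maximal solution $G(t,|v|)\ge0$. By Lemma \ref{Hthm}, its mass and energy are constant and its entropy is bounded. Put $J(g)=\int|g(u)|\,|u|^{-1}du$. For radial $g$, and a plane $E$ at distance $r$ from the origin,
\[
\int_Eg\,dA=\frac12\int_{|u|>r}\frac{g(u)}{|u|}\,du,\qquad\int\frac{|g(u)|}{|u-v|}\,du\le J(g).
\]
The first identity follows from polar coordinates, and the inequality from Newton's theorem on spherical shells. So for radial $f$ and $g$, \eqref{carl} gives
\begin{equation}\label{rad}
|\Qg(f,g)|\le J(g)\,\sup_{r\ge0}\Big|\int_{|u|>r}\frac{f(u)}{|u|}\,du\Big|.
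\end{equation}

\emph{Bounds.} By the entropy bound, there is $r>0$, independent of $t$, such that no ball of radius $r$ carries more than half of the mass. Hence $RG\ge\pi r$. Jensen's inequality gives $RG\ge2\pi|v|$, so $RG\ge c\jb v$.

Splitting $J(G)$ at $|u|=\|G\|_0^{-1/3}$ gives $J(G)\le C\|G\|_0^{1/3}$. By \eqref{rad}, $\Qg(G,G)\le C\|G\|_0^{2/3}$. By \eqref{duh}, the quantity $M=\sup_{[0,t]}\|G\|_0$ satisfies $M\le\|G_0\|_0+CM^{2/3}$. Thus $\|G\|_0$, $J(G)$ and $\Qg(G,G)$ are bounded uniformly in time. So is $I(G)$, by Newton's theorem applied to $\jb u^2G$.

Using \eqref{sharp} for large $|v|$, and the boundedness of $\Qg(G,G)$ for the remaining $v$, we get
\[
w_l\Qg(G,G)\le(\theta\|G\|_l+C)\,RG.
\]
By \eqref{duh}, $\|G\|_l\le(\|G_0\|_l+C)/(1-\theta)$. In particular, $G$ is global.

\emph{Convergence.} Let $t_j\to\infty$. By Lemma \ref{Hthm}, $\int_{t_j}^{t_j+1}D(G)\,dt\to0$. So there are $s_j\in[t_j,t_j+1]$ with $D(G(s_j))\to0$, and $G(s_j)-G(t_j)\to0$ in $L^1$. Along a subsequence, $G(s_j)\rightharpoonup G_\infty$. Tensor products preserve weak-$*$ convergence of bounded sequences, so $\C G_\infty=0$. Since $G_\infty$ has the mass, momentum and energy of $\mu$, it equals $\mu$. Therefore $h(t)=G(t)-\mu\rightharpoonup0$ as $t\to\infty$.

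The functions $\mathbf 1_{|u|>r}|u|^{-1}\jb u^{-l}$ for $r\ge0$, and $|u-v|\jb v^{-1}\jb u^{-l}$ for $v\in\R^3$, form a precompact subset of $L^1(du)$. Hence $\int_{|u|>r}h\,|u|^{-1}du$ and $Rh/\jb v$ tend to zero uniformly in $r$ and $v$. By \eqref{rad}, the right side of
\[
(\pa_t+\nu)h=\Qg(h,G+\mu)-GRh
\]
tends to zero uniformly. So $\|h(t)\|_0\to0$, and finally $\|h\|_k\le\|h\|_0^{1-k/l}\|h\|_l^{k/l}\to0$.\qed

\end{document}
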